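\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\title[Resurgence for singular loci of reflection arrangements]{Harbourne containments and resurgence\\ for singular loci of reflection arrangements}
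\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the radical ideal of the singular locus of a complex reflection arrangement of rank $n$. We prove that $J^{(2r-1)}\subseteq J^r$ for every $r\geq 3$, which answers two questions of Drabkin and Seceleanu, and that the exponent $2r-1$ cannot be lowered when $r<n$. We also compute the resurgence of $J$ for every reflection arrangement of rank $n\geq 4$. Outside two explicit classes it equals $2-2/(n-1)$, so it depends only on the rank.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find how high an order of vanishing along the singular locus of a reflection arrangement forces a polynomial into a given power of the ideal of that locus.

Let $G$ be a finite complex reflection group of rank $n$, let $F$ be the product of the equations of its reflecting hyperplanes, and let $J$ be the radical ideal of the singular locus of $V(F)$. The symbolic power $J^{(m)}$ consists of the polynomials vanishing to order at least $m$ along this locus. Since $J$ has pure codimension two, $J^{(2r)}\subseteq J^r$ for all $r$ by \cite{ELS,HH}. There are two standard ways to ask for more. One is Harbourne's containment $J^{(2r-1)}\subseteq J^r$. The other is to find the best slope, that is, the \emph{resurgence} of Bocci and Harbourne \cite{BH},
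\[
\rho(J)=\sup\{m/r \mid J^{(m)}\not\subseteq J^r\}.
\]

Drabkin and Seceleanu settled Harbourne's containment for $r=2$, extending the examples of \cite{DST,HS,BDH}. Let us call $G$ \emph{tight} if one of its irreducible factors is, in the notation of Shephard and Todd,
\[
G_{24},\ G_{27},\ G_{29},\ G_{33},\ G_{34},\ \text{ or }\ G(q,q,j)\text{ with } q,j\geq 3.
\]
Their main theorem \cite[Theorem A]{DS} says that $J^{(3)}\not\subseteq J^2$ exactly when $G$ is tight. For $r\geq 3$ they proved the containment when all irreducible factors have rank three, and they asked whether it holds for every $G$ \cite[Questions 6.1 and 6.2]{DS}. The recent proof of the stable Harbourne conjecture by Bisui, H\`a and Mahato \cite{BHM} gives $\rho(J)<2$, and hence the containment for $r$ sufficiently large depending on $J$. Our first result covers every $r\geq3$.

\begin{thmA}[Theorem \ref{thm:harbourne}]\label{A}
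For every finite complex reflection group, $J^{(2r-1)}\subseteq J^r$ for all $r\geq 3$. On the other hand, $J^{(2r-2)}\not\subseteq J^r$ for $2\leq r\leq n-1$.
\end{thmA}

The resurgence is known to be $3/2$ for the tight groups of rank three \cite{DHN,BDH}, and $2-2/n$ for the coordinate arrangement \cite{LM}. We know of no earlier computation of $\rho(J)$ for an irreducible group of rank at least four. (The resurgences considered in \cite{HHK} are those of finite point sets attached to groups of rank four.) We determine it for all groups of rank at least four. Say that $G$ is \emph{of pencil type} if in suitable coordinates $F=P(x_1,x_2)\,x_3\cdots x_n$, with $P$ of degree $d\geq 2$, and in that case put $\kappa=n-1+\frac1{d-1}$.

\begin{thmA}[Theorem \ref{thm:resurgence}]\label{B}
Let $G$ be a finite complex reflection group of rank $n\geq 4$. Then
\[
\rho(J)=\begin{cases}
2-\dfrac{2}{\kappa} & \text{if $G$ is of pencil type},\\[8pt]
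\dfrac32 & \text{if $G$ is tight and $n=4$},\\[8pt]
2-\dfrac{2}{n-1} & \text{in all other cases}.
\end{cases}
\]
\end{thmA}

For example, the resurgence is $4/3$ for $F_4$ and $H_4$, $8/5$ for $E_6$ and $G_{34}$, and $12/7$ for $E_8$. In rank three our proof recovers the value $3/2$ for tight groups. For the other groups of rank three it gives $\rho(J)\leq 4/3$, and we do not determine their exact resurgence.

The value $2-2/(n-1)$ comes from a single element, namely $F^{n-2}\in J^{(2n-4)}$.

\begin{thmA}[Theorem \ref{thm:jacobian} and Proposition \ref{prop:lambda}]\label{C}
If $n\geq2$, then $F^{n-1}\in J^n$ and $F^{n-2}\notin J^{n-1}$. If $G$ is irreducible and $n\geq 3$, then $F^{n-2}$ is, up to a nonzero scalar, the jacobian determinant of the $n$ minimal generators of $J$.
\end{thmA}

We take from \cite{DS} the determinantal equations of $J$, the formula for products, and the plan of inducting on the rank through fixers of flats. The inductive step compares the degree of a form with the last degree in which $J^r$ is not saturated, as in \cite{BH}. Theorem \ref{C} is in the spirit of the description of socles by jacobian determinants in \cite{SS,EU}.

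Section \ref{s:background} collects the facts that we use about reflection arrangements. Section \ref{s:powers} studies the ordinary powers of $J$ and proves Theorem \ref{C}. Section \ref{s:degrees} bounds the degrees of elements of the symbolic powers. Theorems \ref{A} and \ref{B} are proved in section \ref{s:containment}, and section \ref{s:questions} lists what remains open.

\section{Background}\label{s:background}

\subsection{Reflection arrangements and their equations}
Let $G\subseteq\GL(V)$ be a finite group generated by pseudoreflections, and let $R=\C[V]$, with homogeneous maximal ideal $\fm$. A trivial summand of $V$ only adjoins variables to $R$, which affects no containment. So unless we say otherwise, $\dim V$ equals the rank $n$. Let $\A$ be the set of reflecting hyperplanes, $N=|\A|$, and $F=\prod_{H\in\A}\ell_H$, where $\ell_H$ is an equation of $H$.

A \emph{flat} is an intersection of members of $\A$. For a flat $X$ of codimension two, $\mu_X$ denotes the number of members of $\A$ containing $X$. We call $X$ \emph{double} if $\mu_X=2$ and \emph{triple} if $\mu_X=3$. We have
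\[
J^{(m)}=\bigcap_{\codim X=2} I(X)^m ,
\]
so $F\in J^{(2)}$. In rank one $J=R$, and in rank two $J^{(m)}=\fm^m$. The order of vanishing of $f$ along a subspace $X$ is written $\ord_X f$.

All of this depends only on $\A$. For $p<q$ the group $G(q,p,n)$ has the same arrangement as $G(q,1,n)$, so in the infinite family we need only consider $A_n$, $G(q,q,n)$ and $G(q,1,n)$, with $q\geq2$.

\begin{thm}[{\cite[Propositions 3.8--3.11]{DS}}]\label{thm:HB}
Let $G$ be irreducible of rank $n\geq3$. Then $J$ is generated by the maximal minors of an $n\times(n-1)$ matrix $M$. For $G(q,1,n)$, $G_{25}$, $G_{26}$, $G_{31}$ and $G_{32}$ one can take $M=[\theta_j(x_i)]$, where the $\theta_j$ are $n-1$ basic derivations of lowest degrees. In the remaining cases one can take $M=[\partial f_j/\partial x_i]$, where the $f_j$ are $n-1$ basic invariants of lowest degrees.
\end{thm}

Let $g_i$ be $(-1)^{i-1}$ times the minor of $M$ that omits row $i$. By the Hilbert--Burch theorem, $M$ is a presentation matrix for $J=(g_1,\dots,g_n)$. Its $j$-th column consists of forms of some degree $e_j\geq1$, an exponent or a coexponent of $G$, and the $g_i$ have degree $s=\sum e_j$. The values, read from \cite[Section 3]{DS} or \cite[Table B.1]{OT}, are as follows.
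\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & A_n & G(q,q,n) & G(q,1,n)\\ \hline
N & \binom{n+1}2 & q\binom n2 & q\binom n2+n\\
s & \binom n2 & q\binom{n-1}2+1 & q\binom{n-1}2+n-1
\end{array}
\]
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccc|ccccc|c|cc|c|c}
 &G_{23}&G_{24}&G_{25}&G_{26}&G_{27}&G_{28}&G_{29}&G_{30}&G_{31}&G_{32}&G_{33}&G_{34}&G_{35}&G_{36}&G_{37}\\ \hline
n&3&3&3&3&3&4&4&4&4&4&5&6&6&7&8\\
N&15&21&12&21&45&24&40&60&60&40&45&126&36&63&120\\
s&6&8&5&8&16&13&21&31&31&21&28&85&25&46&91
\end{array}
\]

\begin{lem}\label{lem:numerics}
Let $G$ be irreducible of rank $n\geq3$ and let $H\in\A$.
\begin{enumerate}
\item We have $n(s-1)=(n-2)N$ and $N\geq\binom{n+1}2$. Consequently $s\geq\binom n2\geq n$ and $N-s=2N/n-1\geq n$.
\item After an invertible linear change of the generators $g_i$, all but the first are divisible by $\ell_H$.
\item The hyperplane $H$ contains exactly $s$ flats $X$ of codimension two. They satisfy $\sum_X\mu_X=N+s-1$, and at least $2s-N+1$ of them are double.
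\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the tables.

For (2), note that an invariant derivation maps $\ell_H$ into $(\ell_H)$. Likewise, the derivative of an invariant polynomial along the nontrivial eigenvector of a reflection in $H$ vanishes on $H$. In either case a nonzero constant combination of the rows of $M$ is divisible by $\ell_H$, and row operations make it the first row.

With these generators, $g_1|_H$ generates the image of $J$ in $\C[H]$. Its zero set is the union of the codimension two flats $X\subset H$. It vanishes simply along each $X$, because $J=I(X)$ near a general point of $X$. So there are $s$ such flats. Every other member of $\A$ contains exactly one of them, whence $\sum(\mu_X-1)=N-1$. If $b$ of them are double, then $N-1\geq b+2(s-b)$.
\end{proof}

\subsection{Containments and localization}
The fixer $G_X$ of a flat $X$ is a reflection group of rank $\codim X$, whose hyperplanes are the members of $\A$ containing $X$ \cite{St}. Let $F_X$ and $J_X\subseteq R$ be its defining polynomial and the ideal of its singular locus. If $X$ is the smallest flat through a point $v$, then in the local ring of $v$ the polynomials $F$ and $F_X$ agree up to a unit, and $J^{(m)}=J_X^{(m)}$ for all $m$. We write $I^{\sat}=I:\fm^\infty$. The next lemma is a form of the localization method of \cite[Section 4]{DS}.

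\begin{lem}\label{lem:local}
If $J_X^{(m)}\subseteq J_X^r$ for all flats $X\neq0$, then $J^{(m)}\subseteq (J^r)^{\sat}$. Conversely, if $J^{(m)}\subseteq J^r$, then $J_X^{(m)}\subseteq J_X^r$ for all flats $X$.
\end{lem}

\begin{proof}
Membership in $(J^r)^{\sat}$ is tested at the points $v\neq0$, which gives the first claim. For the second, the support of $(J_X^{(m)}+J_X^r)/J_X^r$ is a closed cone that is stable under translation by $X$. It misses a general point of $X$, so it is empty.
\end{proof}

Together with \cite[Theorem A]{DS}, this shows that $G$ is tight whenever some fixer $G_X$ is tight.

\section{Ordinary powers and the defining polynomial}\label{s:powers}

\subsection{Products}
The following function keeps track of ordinary powers under products of groups.

\begin{defn}
Since $F\in J$, the $R$-modules $P_l=F^{-l}J^l$, for $l\geq0$, form an increasing chain in $R[1/F]$. The \emph{level} of $u\in R[1/F]$ is $\lev(u)=\inf\{l\mid u\in P_l\}$. For $p\geq0$ we put $\lambda_G(p)=\lev(F^{-p})$.
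\end{defn}

Thus $f\in J^r$ if and only if $\lev(f/F^r)\leq r$. Also $\lev(uu')\leq\lev(u)+\lev(u')$, so $\lambda_G$ is subadditive.

Let $G=W_1\times\dots\times W_c$ be a product of reflection groups, where we allow trivial summands in the representations. Write $R_i,F_i,J_i$ for the objects attached to $W_i$. By \cite[Lemma 5.2]{DS},
\begin{equation}\label{eq:product}
J=\sum_{i=1}^c (F/F_i)\,J_iR .
\end{equation}

\begin{lem}\label{lem:product}
With this notation the following hold.
\begin{enumerate}
\item For nonzero $u_i\in R_i[1/F_i]$ we have $\lev(u_1\cdots u_c)=\sum\lev(u_i)$, where the level of $u_i$ is taken for $W_i$. In particular $\lambda_G=\sum\lambda_{W_i}$.
\item The space $J^{(m)}$ is spanned by products $f_1\cdots f_c$ of forms $f_i\in J_i^{(m)}\cap(F_i^{a_i})$, where $a_i+a_j\geq m$ for all $i\neq j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $P^i_l$ for the chain attached to $W_i$. By \eqref{eq:product}, $P_l$ is the sum of the spaces $P^1_{l_1}\otimes\dots\otimes P^c_{l_c}$ with $\sum l_i=l$. This gives the inequality $\leq$. Choose linear functionals $\phi_i$ with $\phi_i(u_i)=1$ that vanish on $P^i_l$ for all $l<\lev(u_i)$. Their tensor product vanishes on $P_l$ for $l<\sum\lev(u_i)$, but not on $u_1\cdots u_c$.

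(2) Each $(F_i,F_j)$ is a radical complete intersection, so
\[
J^{(m)}=\bigcap_i J_i^{(m)}R\ \cap\ \bigcap_{i<j}(F_i,F_j)^m .
\]
Two flags in a finite dimensional vector space admit a common adapted basis. Hence $R_i$ has a homogeneous basis such that $J_i^{(m)}$ and all the ideals $(F_i^a)$ are spanned by subsets of it. Each ideal in the intersection is then spanned by a subset of the product basis of $R$. The basis elements common to these subsets have the stated form.
\end{proof}

\subsection{Saturation and the jacobian determinant}
In this subsection $G$ is irreducible of rank $n\geq3$. Put
\[
\Lambda_j=\sum_i M_{ij}T_i\in R[T_1,\dots,T_n],\qquad \delta_r=(r+1)s-n .
\]
The first assertion below is a case of a standard result on ideals of linear type \cite{HSV}. For the second in rank three, compare \cite{NS}.

\begin{lem}\label{lem:sat}
The map $T_i\mapsto g_i$ identifies $S=R[T]/(\Lambda_1,\dots,\Lambda_{n-1})$ with the Rees algebra $\bigoplus_r J^r$, of dimension $n+1$. If $r\leq n-2$, then $J^r$ is saturated. For every $r\geq1$, a form in $(J^r)^{\sat}$ of degree greater than $\delta_r$ lies in $J^r$.
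\end{lem}

\begin{proof}
The ring $S$ is the symmetric algebra of $J$. For a flat $X$ of codimension $j\geq2$, the ideal $J_X$ has $j$ generators, by Theorem \ref{thm:HB} and \eqref{eq:product}. So the fibers of $\Spec S\to V$ over the points whose smallest flat is $X$ have dimension at most $j$. Hence the preimage of $V(J)$ has dimension at most $n$. Its complement is a line bundle over $V\setminus V(J)$. It follows that $\dim S=n+1$ and that the $\Lambda_j$ form a regular sequence. Being Cohen--Macaulay, $S$ is unmixed. It is therefore a domain, and so it equals the Rees algebra.

Give each $T_i$ degree $s$. The part of the Koszul complex on the $\Lambda_j$ that has degree $r$ in the variables $T$ is a graded free resolution of $J^r$, of length $\min(r,n-1)$. Its term in position $n-1$ is a sum of copies of $R(-(r+1)s)$. So the socle of $R/J^r$, which is isomorphic to $\Tor_{n-1}^R(J^r,\C)(n)$, is zero for $r\leq n-2$, and is concentrated in degree $\delta_r$ otherwise. The top graded piece of $(J^r)^{\sat}/J^r$ lies in this socle.
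\end{proof}

\begin{thm}\label{thm:jacobian}
The determinant $\Delta=\det[\partial g_i/\partial x_j]$ is a nonzero scalar multiple of $F^{n-2}$, and it does not lie in $J^{n-1}$.
\end{thm}

\begin{proof}
Differentiating $\sum_i g_iM_{ij}=0$ shows that $\omega_j=\sum_i g_i\,dM_{ij}$ equals $-\sum_i M_{ij}\,dg_i$. Let $\iota$ denote contraction with the Euler vector field, so that $\iota(dg_i)=sg_i$. Then
\[
\omega_1\wedge\dots\wedge\omega_{n-1}
=\pm\sum_i(-1)^{i-1}g_i\,dg_1\wedge\dots\wedge\widehat{dg_i}\wedge\dots\wedge dg_n
=\pm\frac{\Delta}{s}\,\iota(dx_1\wedge\dots\wedge dx_n).
\]
For a linear form $z\in R$, let $D_z(T)\in R[T]$ be the jacobian determinant of $\Lambda_1,\dots,\Lambda_{n-1},z$ with respect to $x_1,\dots,x_n$. It is homogeneous of degree $n-1$ in $T$. Wedging the identity above with $dz$ gives $D_z(g)=\pm z\Delta/s$.

Suppose that $\Delta\in J^{n-1}$. Then $D_z(g)=zU(g)$ for some $U\in R[T]$ homogeneous of degree $n-1$ in $T$. By Lemma \ref{lem:sat},
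\[
D_z\in(\Lambda_1,\dots,\Lambda_{n-1},z)\quad\text{for every } z.
\]
Since $\dim S=n+1$, for general $\tau\in\C^n$ the forms $\Lambda_j(\tau)\in R$ have a common zero set of dimension at most one. Choose $z$ so that $\Lambda_1(\tau),\dots,\Lambda_{n-1}(\tau),z$ is a homogeneous system of parameters. Its jacobian determinant $D_z(\tau)$ then lies in the ideal it generates. This is impossible, because in characteristic zero the jacobian determinant generates the socle of a graded artinian complete intersection \cite{SS}. Thus $\Delta\notin J^{n-1}$, and in particular $\Delta\neq0$.

Fix $H\in\A$. By Lemma \ref{lem:numerics}(2) we may assume that $g_i=\ell_Hh_i$ for $i\geq2$. Since $dg_i=\ell_H\,dh_i+h_i\,d\ell_H$, the form $dg_2\wedge\dots\wedge dg_n$ is divisible by $\ell_H^{n-2}$. Hence $F^{n-2}$ divides $\Delta$. Their degrees agree by Lemma \ref{lem:numerics}(1).
\end{proof}

\subsection{Powers of the defining polynomial}
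A group of rank $n\geq2$ is of pencil type exactly when its irreducible factors all have rank one, except for at most one factor of rank two. An irreducible group of rank two has at least three reflecting lines.

\begin{prop}\label{prop:lambda}
Let $G$ be a reflection group of rank $n$, and let $p\geq1$.
\begin{enumerate}
\item We have $\lambda_G(1)=n$, and hence $\lambda_G(p)\leq np$. Thus for $n\geq 2$ we have $F^{n-1}\in J^n$ and $F^{n-2}\notin J^{n-1}$.
\item If $G$ is of pencil type, then $\lambda_G(p)=\lceil\kappa p\rceil$.
\item If $n\geq2$ and $G$ is not of pencil type, then $\lambda_G(p)\leq(n-1)p+1$.
\end{enumerate}
\end{prop}

\begin{proof}
In rank one, $\lambda_G(p)=p$. In rank two with $d$ lines, $F^{l-p}\in\fm^l$ if and only if $d(l-p)\geq l$, so $\lambda_G(p)=\lceil dp/(d-1)\rceil$. This proves (1) for $n\leq2$, and with Lemma \ref{lem:product}(1) it proves (2).

We prove (1) and (3) by induction on $n$. Let $G$ be irreducible with $n\geq3$, and put $r=(n-1)p+1$. For each flat $X\neq0$ we have $\lambda_{G_X}(p)\leq(n-1)p$, so $F_X^{r-p}\in J_X^r$. Hence $F^{r-p}\in(J^r)^{\sat}$. By Lemma \ref{lem:numerics}(1),
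\[
N(r-p)-\delta_r=(p-1)(s-n)+N-s>0,
\]
so $F^{r-p}\in J^r$. This is (3). The case $p=1$ and Theorem \ref{thm:jacobian} give (1).

For reducible $G$, part (1) follows by additivity. If $G$ is not of pencil type, then it has an irreducible factor of rank at least three, or two of rank two. In the second case these two factors contribute at most $2\lceil3p/2\rceil\leq3p+1$. In both cases (3) follows by applying (1) to the remaining factors.
\end{proof}

\section{Degrees of elements of symbolic powers}\label{s:degrees}

By Lemma \ref{lem:sat}, our task for irreducible groups is to show that the relevant symbolic powers have no nonzero elements of degree at most $\delta_r$. The essential point is to bound the degree of a form that vanishes along the double flats.

\subsection{A B\'ezout estimate}
Let $\mathcal X_1,\mathcal X_2$ be disjoint finite sets of codimension two subspaces of a vector space. A \emph{family of type} $(L\,|\,\mu_1,\mu_2\,|\,b_1,b_2)$ is a set of $L$ hyperplanes such that, for $i=1,2$, each member of $\mathcal X_i$ lies on at most $\mu_i$ of them, and each of them contains at least $b_i$ members of $\mathcal X_i$.

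\begin{lem}\label{lem:bezout}
Fix some families and real numbers $w_1,w_2\geq0$. Suppose that $w_1\mu_1+w_2\mu_2\leq L$ for each family, and that $(w_1,w_2)$ is coordinatewise at most a convex combination of the vectors $(b_1,b_2)$. If a nonzero form $h$ vanishes to order at least $t_i$ along each member of $\mathcal X_i$, then $\deg h\geq w_1t_1+w_2t_2$.
\end{lem}

\begin{proof}
We induct on $\deg h$, and we may assume $t_i\geq0$. If $h$ is divisible by the product of the equations in one family, divide by it. This lowers the degree by $L$ and the orders by at most $\mu_i$, so induction applies. Otherwise each family contains a hyperplane on which $h$ is not identically zero. Restricting to it gives $\deg h\geq b_1t_1+b_2t_2$. Now take the convex combination.
\end{proof}

Take $\mathcal X_2=\emptyset$ and one family with $\mu_1=2$ and $b_1=b$. Then a nonzero form of order at least $t$ along $\mathcal X_1$ satisfies
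\begin{equation}\label{eq:simple}
\deg h\geq\min(L/2,\,b)\,t .
\end{equation}
For instance, three noncollinear points of $\P^2$ give $\deg h\geq3t/2$.

In the rank three arrangements of the next lemma, the \emph{marked} flats are those with $\mu_X=4$ for $A_1\times G_4$ and $G_{25}$, and the triple flats in all other cases.

\begin{lem}\label{lem:rank3}
Let $Y$ be a flat of codimension three whose fixer has one of the arrangements below. Suppose that $h$ vanishes to order at least $t_1$ along the double flats containing $Y$, and to order at least $t_2$ along the marked flats containing $Y$. Then $\ord_Yh\geq w_1t_1+w_2t_2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|ll}
\text{arrangement}&(w_1,w_2)&\text{first family}&\text{second family}\\ \hline
A_1\times A_2&(1,\,2/3)&(3\,|\,1,3\,|\,1,1)&\\
A_1\times G_4&(1,\,3/4)&(4\,|\,1,4\,|\,1,1)&\\
A_3&(3/2,\,1)&(6\,|\,2,3\,|\,1,2)&(3\,|\,2,0\,|\,2,0)\\
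B_3=G(2,1,3)&(2,\,1)&(6\,|\,1,3\,|\,1,2)&(4\,|\,2,0\,|\,3,0)\\
G(q,1,3),\ q\geq3&(2,\,q-3/2)&(3q\,|\,1,3\,|\,1,q)&(3\,|\,1,0\,|\,q,0)\\
G(4,1,3)&(3,\,1)&(12\,|\,1,3\,|\,1,4)&(3\,|\,1,0\,|\,4,0)\\
H_3=G_{23}&(3,\,1)&(15\,|\,2,3\,|\,2,2)&(6\,|\,2,0\,|\,5,0)\\
G_{25}&(3,\,1)&(12\,|\,2,4\,|\,2,3)&(9\,|\,3,0\,|\,4,0)
\end{array}
\]
\end{lem}

\begin{proof}
The vanishing conditions define an ideal extended from a homogeneous ideal of $\C[V/Y]=\C[x,y,z]$. So it suffices to bound the degree of a ternary form satisfying them. We apply Lemma \ref{lem:bezout} to the double and the marked points in $\P^2$, with the following families of lines.

In the first two rows, use the reflecting lines through the marked point. For $G(q,1,3)$ with $q\geq2$, the first family is given by $(x^q-y^q)(y^q-z^q)(z^q-x^q)$. The second consists of the four lines $x\pm y\pm z=0$ if $q=2$, and of the coordinate lines if $q\geq3$.

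For $A_3$, $H_3$ and $G_{25}$ the first family is the whole arrangement. For $A_3$ the second consists of the three lines joining the double points. For $H_3$ it consists of the six planes orthogonal to the fivefold axes of the icosahedron, each of which contains five twofold axes and no threefold axis. For $G_{25}$, whose arrangement is given by $xyz\prod_{\zeta^3=\xi^3=1}(x+\zeta y+\xi z)$, it is given by $(x^3-y^3)(y^3-z^3)(z^3-x^3)$.

The numerical hypotheses can be read from the table. In the convex combination, give the second family weight $1/(q-1)$ in the fifth row, $2/3$ in the sixth, and $1/2$ in the others.
\end{proof}

By the row for $B_3$, the weights $(2,q-3/2)$ are valid for $G(q,1,3)$ also when $q=2$.

\subsection{Forms vanishing along the double flats}

\begin{prop}\label{prop:rank5}
Let $G$ be irreducible of rank $n\geq5$. If a nonzero form $h$ vanishes to order at least $t$ along all double flats, then $\deg h\geq(s/2+1)t$.
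\end{prop}

\begin{proof}
Let $b$ be the least number of double flats in a member of $\A$. Since $N/2\geq s/2+1$, the claim follows from \eqref{eq:simple} whenever $b\geq s/2+1$. By Lemma \ref{lem:numerics} this holds if $3s\geq2N$, which is the case for $n\geq6$ and for $A_5$. For $G(q,1,5)$, the hyperplanes $x_1=x_2$ and $x_1=0$ contain $3q+3$ and $6q$ double flats respectively, so $b=3q+3=s/2+1$.

There remain $G(q,q,5)$ and $G_{33}$. For $G(q,q,5)$ let $\mathcal T$ and $\mathcal Y$ be the orbits of the flats $x_1=x_2=x_3$ and $x_1=x_2=x_3=x_4$. For $G_{33}$ let them be the sets of flats with fixers $A_2$ and $A_3$. Each reflecting hyperplane contains at least $b'$ double flats and exactly $L$ members of $\mathcal T$, and each member of $\mathcal T$ contains $v$ members of $\mathcal Y$, where
\[
(b',L,v)=(3q,3q,2q)\ \text{ for } G(q,q,5),\qquad (b',L,v)=(12,16,9)\ \text{ for } G_{33}.
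\]
The numbers for $G_{33}$ follow by double counting. It has $45$ hyperplanes, $270$ double flats, $240$ flats of type $A_2$ and $540$ of type $A_3$, and each of these sets is one orbit \cite[Appendix C]{OT}.

Dividing $h$ by $F$ lowers its degree by $N\geq 2(s/2+1)$ and lowers $t$ by two. So we may assume that $t>0$ and that $h|_H\neq0$ for some $H\in\A$. Let $h_1$ be the quotient of $h|_H$ by the $t$-th powers of the equations of the double flats in $H$. A member $Y\subset H$ of $\mathcal Y$ lies on exactly one double flat in $H$, and on exactly two members of $\mathcal T$ in $H$. Lemma \ref{lem:rank3} gives $\ord_Yh\geq3t/2$, so $\ord_Yh_1\geq t/2$. Now apply \eqref{eq:simple} inside $H$, with the members of $\mathcal T$ as hyperplanes. Since $v\geq L/2$, it gives $\deg h_1\geq Lt/4$. Therefore $\deg h\geq(b'+L/4)t$. Finally, $15q/4\geq3q+3/2=s/2+1$ for $G(q,q,5)$, and $16\geq15=s/2+1$ for $G_{33}$.
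\end{proof}

\begin{prop}\label{prop:rank4}
Let $G$ be irreducible of rank four and not tight. Let $h$ be a nonzero form vanishing to order at least $t$ along all double flats.
\begin{enumerate}
\item We have $\deg h\geq(s/2+1)t$.
\item If $t\geq3$ is odd and $h$ vanishes to order at least $(t-1)/2$ along all triple flats, then $\deg h>2st/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\tilde h=\prod_{\sigma\in G}\sigma h$, and for a flat $Y$ let $\nu(Y)=\ord_Y(\tilde h)/|G|$. This is the average order of $h$ along the orbit of $Y$. Let $X$ be a triple flat, or a flat with $\mu_X=4$ if $G=G_{32}$, and put $\nu=\nu(X)$. Some partial derivative of $\tilde h$ of order $|G|\nu$ restricts to a nonzero binary form on $X$. Counting its zeros gives
\begin{equation}\label{eq:line}
\deg h\geq\nu+\sum_Y(\nu(Y)-\nu),
\end{equation}
where $Y$ runs over the one dimensional flats in $X$.

The table lists the arrangements of the fixers of these flats. In the first three rows take $X=\{x_1=x_2=x_3\}$, and for the others see \cite[Appendix C]{OT}. In every case $G_Y$ permutes the marked flats through $Y$ transitively, and $X$ is one of them. So Lemma \ref{lem:rank3}, applied to $\tilde h$, gives $\nu(Y)\geq w_1t+w_2\nu$. Substituting in \eqref{eq:line} gives the last column.
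\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l|l}
G&s&\text{flats } Y\subset X&\text{lower bound for }\deg h\\ \hline
A_4&6&(A_1\times A_2)+2A_3&4t+\frac23\nu\\
D_4&7&3A_3&\frac92t+\nu\\
G(q,1,4)&3q+3&(A_1\times A_2)+qA_3+G(q,1,3)&(\frac32q+3)t+(q-\frac{11}6)\nu\\
G_{28}&13&3(A_1\times A_2)+3B_3&9t\\
G_{30}&31&3(A_1\times A_2)+6A_3+3H_3&21t\\
G_{31}&31&3(A_1\times A_2)+6A_3+3G(4,1,3)&21t\\
G_{32}&21&4(A_1\times G_4)+4G_{25}&16t
\end{array}
\]
Since $\nu\geq0$, part (1) follows. In (2) we have $\nu\geq(t-1)/2\geq t/3$, and the table settles every case except $G(q,1,4)$.

For that group, Lemma \ref{lem:rank3} gives $\ord_Yh\geq2t-1/2$ at every flat $Y$ of type $A_3$. As this order is an integer, it is at least $2t$. So these flats satisfy $\nu(Y)\geq\frac32t+\nu'$, where $\nu'=\max(\nu,t/2)$. Now \eqref{eq:line} gives
\[
\deg h\geq\left(\tfrac32q+3\right)t+q\nu'-\tfrac{11}6\nu
\geq\left(\tfrac32q+3\right)t+\left(q-\tfrac{11}6\right)\tfrac t2
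=\left(2q+\tfrac{25}{12}\right)t>\tfrac23st. \qedhere
\]
\end{proof}

\subsection{The initial degree}
Let $G$ be irreducible of rank $n\geq3$. Define
\[
\gamma=\begin{cases}0&\text{if $n=3$ and $G$ is tight},\\ 3/2&\text{if $n=3$ and $G$ is not tight},\\ 3&\text{if } n=4,\\ s/2+1&\text{if } n\geq5.\end{cases}
\]
Then for every nonzero form $h$ and every integer $t\geq 0$,
\begin{equation}\label{eq:gamma}
\ord_Xh\geq t\ \text{ for all double flats } X\quad\Longrightarrow\quad\deg h\geq\gamma t .
\end{equation}
For $n\geq5$ this is Proposition \ref{prop:rank5}. For $n=4$ it follows from \eqref{eq:simple}, since $2s-N+1=3$. If $n=3$ and $G$ is not tight, then a double flat exists, for otherwise $F\in J^{(3)}\setminus J^2$ by Theorem \ref{thm:jacobian}. By irreducibility its orbit contains three noncollinear points of $\P^2$, and \eqref{eq:simple} applies again.

Lemma \ref{lem:numerics}(1) gives the identity
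\begin{equation}\label{eq:identity}
Nr-\delta_r=(N-s)(r-n+1)+N .
\end{equation}
Put $\Phi(r,t)=N(r-t)+\gamma t-\delta_r$. This is an increasing function of $r$.

\begin{lem}\label{lem:Phi}
Let $t\geq1$ and $r\geq n-1$ be integers. Then $\Phi(r,t)>0$ in each of these cases:
\begin{enumerate}
\item[(a)] $n=3$, $G$ is not tight, and $2r>3t$;
\item[(b)] $n\leq4$ and $r>2t$;
\item[(c)] $n\geq5$ and $2r>(n-1)t$.
\end{enumerate}
\end{lem}

\begin{proof}
If $n=3$, then $N=3s-3$. In case (a) we get $\Phi=(2s-3)(r-\frac32t)-s+3\geq\frac32$. In case (b) we get $\Phi\geq\Phi(2t+1,t)\geq(s-3)t+s>0$. If $n=4$, then $N=2s-2$, and $\Phi\geq\Phi(2t+1,t)=t+2$.

In case (c) with $t=1$, identity \eqref{eq:identity} gives $\Phi\geq\gamma>0$. For $t\geq2$ write $2r=(n-1)t+\epsilon$ and $x=N/n\geq3$, so that $s=(n-2)x+1$. Then
\[
2\Phi=(t-2)(n-4)(x-1)+\epsilon(2x-1)-4x+6 .
\]
If $\epsilon\geq2$, this is at least $4$. If $\epsilon=1$, then $(n-1)t$ is odd, so $n\geq6$ and $t\geq3$, and it is at least $3$.
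\end{proof}

\begin{prop}\label{prop:degree}
Let $t\geq1$ and $r\geq n-1$. Assume one of \textup{(a)}, \textup{(b)}, \textup{(c)}, or
\begin{enumerate}
\item[(d)] $n=4$, $G$ is not tight, and $2r>3t$.
\end{enumerate}
Then every nonzero form $f\in J^{(2r-t)}$ has degree greater than $\delta_r$.
\end{prop}

\begin{proof}
In all cases $r>t$. Let $F^a$ be the largest power of $F$ dividing $f$, and suppose first that $a\leq r-t-1$. Choose $H\in\A$ on which $f/F^a$ is not identically zero. This form has order at least $2r-t-a\mu_X$ along each codimension two flat $X\subset H$. By Lemma \ref{lem:numerics}(3),
\begin{align*}
\deg f&\geq Na+s(2r-t)-a(N+s-1)=s(2r-t)-a(s-1)\\
&\geq(r+1)s+(r-t-1)>\delta_r .
\end{align*}

So we may write $f=F^{r-t}h$. Here $h$ has order at least $t$ along the double flats, and at least $2t-r$ along the triple flats. By \eqref{eq:gamma} we have $\deg f-\delta_r\geq\Phi(r,t)$, which settles (a), (b) and (c).

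In case (d) write $2r=3t+\epsilon$. We must show that $\deg h$ exceeds
\[
\delta_r-N(r-t)=(s/2+1)t+(s-2)(1-\epsilon/2)-2 .
\]
For $\epsilon\geq2$ this follows from Proposition \ref{prop:rank4}(1). If $\epsilon=1$, then $t$ is odd, $t\geq3$ because $r\geq3$, and $2t-r=(t-1)/2$. Since $s\geq6$, the displayed number is
\[
(s/2+1)t+3(s/6-1)\leq 2st/3,
\]
and Proposition \ref{prop:rank4}(2) applies.
\end{proof}

\section{Containments and resurgence}\label{s:containment}

\subsection{Harbourne's containment}

\begin{thm}\label{thm:harbourne}
Let $G$ be a finite complex reflection group of rank $n$. Then $J^{(2r-1)}\subseteq J^r$ for all $r\geq3$, and $J^{(2r-2)}\not\subseteq J^r$ for $2\leq r\leq n-1$.
\end{thm}

\begin{proof}
We prove the containment by induction on $n$, the case $n\leq2$ being clear. If $G$ is reducible, take a product $f_1\cdots f_c$ as in Lemma \ref{lem:product}(2), with $m=2r-1$. At most one $a_i$ is less than $r$, so we may assume $a_i\geq r$ for $i\geq2$. By induction $f_1\in J_1^r$, and the product lies in $(F/F_1)^rJ_1^rR\subseteq J^r$.

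If $G$ is irreducible, then $J^{(2r-1)}\subseteq(J^r)^{\sat}$ by induction and Lemma \ref{lem:local}. For $r\leq n-2$, Lemma \ref{lem:sat} finishes the proof. For $r\geq n-1$, case (b) or (c) of Proposition \ref{prop:degree} applies with $t=1$, and Lemma \ref{lem:sat} again finishes the proof.

For the noncontainment, choose a flat $X$ of codimension $r+1$. Proposition \ref{prop:lambda}(1) gives $F_X^{r-1}\in J_X^{(2r-2)}\setminus J_X^r$. Now apply Lemma \ref{lem:local}.
\end{proof}

\subsection{The optimal slope}
Define
\[
k(G)=\begin{cases}\max(\kappa,3)&\text{if $G$ is of pencil type},\\ \max(n-1,4)&\text{if $G$ is tight},\\ \max(n-1,3)&\text{otherwise}.\end{cases}
\]
Note that $n-1<\kappa\leq n$. Hence $k(G)\geq n-1$ always. Moreover, $k(K)\leq k(G)$ whenever $K$ has smaller rank than $G$ and $K$ is tight only if $G$ is.

\begin{thm}\label{thm:upper}
Let $G$ be a finite complex reflection group, and let $r,t$ be positive integers with $2r>k(G)\,t$. Then $J^{(2r-t)}\subseteq J^r$.
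\end{thm}

\begin{proof}
Put $k=k(G)$ and $m=2r-t$. Since $r>t$, we have $m>r$, which settles $n\leq2$. We induct on $n$. By the remark above, the containment for our pair $(m,r)$ is known for every group of smaller rank that is tight only if $G$ is. This includes the fixers of nonzero flats.

If $G$ is irreducible, then $J^{(m)}\subseteq(J^r)^{\sat}$ by Lemma \ref{lem:local}. Either $r\leq n-2$, or one of the cases (a)--(d) of Proposition \ref{prop:degree} holds. In both situations Lemma \ref{lem:sat} gives the containment.

Now let $G=W_1\times\dots\times W_c$, with $c\geq2$ and each $W_i$ irreducible. Let $f=f_1\cdots f_c\neq 0$ be a product as in Lemma \ref{lem:product}(2). Number the factors so that $a_1\leq a_2\leq\dots\leq a_c$. If $a_2\geq r$, then $f\in(F/F_1)^rJ_1^rR\subseteq J^r$ by induction. Otherwise put $p'=r-a_2$ and $p=t-p'$. From $a_1+a_2\geq m$ we get
\[
1\leq p'\leq t/2\leq p<t,\qquad F_1^{r-p}\mid f_1,\qquad F_i^{r-p'}\mid f_i\ \text{ for } i\geq2 .
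\]
Let $W'=W_2\times\dots\times W_c$, and let $n_1$ and $n'$ be the ranks of $W_1$ and $W'$. By Lemma \ref{lem:product}(1) it suffices to prove that
\begin{equation}\label{eq:goal}
\lev(f_1/F_1^r)+\lambda_{W'}(p')\leq r .
\end{equation}
The left side is at most $E=\lambda_{W_1}(p)+\lambda_{W'}(p')$.

\smallskip
\emph{Case 1: $G$ is of pencil type.} Put $\kappa_1=1$ if $n_1=1$, and $\kappa_1=d/(d-1)$ if $n_1=2$. Then $\kappa_1\leq3/2\leq k/2$. Using Proposition \ref{prop:lambda}(2), $\kappa\leq k$ and $p\geq p'$, we get
\[
E=\lceil\kappa p'+\kappa_1(p-p')\rceil\leq\lceil kt/2\rceil\leq r .
\]

\smallskip
\emph{Case 2: $G$ is not of pencil type and $n_1\leq2$.} Here $n\geq4$. Since $E$ and $r$ are integers and $r>(n-1)t/2$, it is enough to show that $E\leq(n-1)t/2+1$. If $n_1\leq(n-1)/2$, then subadditivity and Proposition \ref{prop:lambda} give
\[
E\leq\lambda_G(p')+n_1(p-p')\leq(n-1)p'+1+\tfrac{n-1}2(p-p')=\tfrac{n-1}2t+1 .
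\]
Otherwise $n=4$, and both $W_1$ and $W'$ are irreducible of rank two. In that case $E\leq\lceil3p/2\rceil+\lceil3p'/2\rceil\leq3t/2+1$.

\smallskip
\emph{Case 3: $n_1\geq3$.} In this case the symbols $N,s,\gamma,\delta,\Phi$ refer to $W_1$. Put $r_1=r-n'p'$. Then $r_1>(n_1-1)t/2\geq t>p$, so $h=f_1/F_1^{r-r_1}$ is a polynomial. We claim that $h\in J_1^{r_1}$. This means $\lev(f_1/F_1^r)\leq r_1$, and it implies \eqref{eq:goal} because $\lambda_{W'}(p')\leq n'p'$.

We first show that $h\in(J_1^{r_1})^{\sat}$. Let $X\neq0$ be a flat of $W_1$ of codimension at least two. Let $K=(W_1)_X\times(\Z/2)^{n'}$, where the second factor changes the signs of new variables $z_1,\dots,z_{n'}$. The form $f_1\cdot(z_1\cdots z_{n'})^{r-p'}$ has order at least $m$ along every codimension two flat of $K$, since $(r-p)+(r-p')=m$ and $2(r-p')\geq m$. The inductive hypothesis applies to $K$, so this form lies in the $r$-th power of the ideal attached to $K$. By Lemma \ref{lem:product}(1), the level of $f_1/F_X^r$ for the group $(W_1)_X$ is at most $r-n'p'=r_1$. Thus $h\in J_1^{r_1}$ locally at each point whose smallest flat is $X$. This covers all nonzero points of $V(J_1)$.

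By Lemma \ref{lem:sat}, it remains to show that $\deg h>\delta_{r_1}$. The form $f_1/F_1^{r-p}$ has order at least $t-2p'$ along the double flats of $W_1$. So \eqref{eq:gamma} gives $\deg h\geq N(r_1-p)+\gamma(t-2p')$. By \eqref{eq:identity} we obtain $\deg h-\delta_{r_1}\geq\Psi(p')$, where $\Psi$ is the affine function
\[
\Psi(y)=(N-s)(r-n'y-n_1+1)+N-N(t-y)+\gamma(t-2y).
\]
We check that $\Psi$ is positive at both ends of the interval $[0,t/2]$.

At $y=0$ we have $\Psi(0)=\Phi(r,t)$. Since $t\geq2$, we have $r\geq n$. Also $k\geq n-1\geq n_1$, and $k\geq4$ if $W_1$ is tight. So one of the cases of Lemma \ref{lem:Phi} holds for $W_1$, and $\Psi(0)>0$. At $y=t/2$, the inequality $r-n't/2>(n_1-1)t/2$ and Lemma \ref{lem:numerics}(1) give
\[
\Psi(t/2)>(t/2-1)\big((N-s)(n_1-1)-N\big)=(t/2-1)(s-n_1)\geq0 .
\]
Hence $\Psi(p')>0$, and the claim follows.
\end{proof}

\subsection{Conclusion}
We can now prove Theorem \ref{B}, together with the statements about rank three made in the introduction.

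\begin{thm}\label{thm:resurgence}
For every finite complex reflection group of rank $n\geq3$ we have $\rho(J)\leq2-2/k(G)$. Equality holds if $n\geq4$ or if $G$ is tight.
\end{thm}

\begin{proof}
Suppose that $J^{(m)}\not\subseteq J^r$, and put $t=2r-m$. Then $t\geq1$ by \cite{ELS,HH}, and $t\geq2r/k(G)$ by Theorem \ref{thm:upper}. So $m/r\leq2-2/k(G)$.

We turn to the lower bounds. If $G$ is tight and $n\leq4$, then $J^{(3)}\not\subseteq J^2$ by \cite[Theorem A]{DS}, and $3/2=2-2/k(G)$. If $G$ is of pencil type and $n\geq4$, then $k(G)=\kappa$. For $r=\lceil\kappa p\rceil-1$, Proposition \ref{prop:lambda}(2) gives $F^{r-p}\in J^{(2r-2p)}\setminus J^r$, and $(2r-2p)/r$ tends to $2-2/\kappa$ as $p\to\infty$. In all other cases with $n\geq4$ we have $k(G)=n-1$, and $F^{n-2}\in J^{(2n-4)}\setminus J^{n-1}$ by Proposition \ref{prop:lambda}(1).
\end{proof}

\section{Open questions}\label{s:questions}

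In rank three, the noncontainment of Theorem \ref{C} is $J^{(2)}\not\subseteq J^2$, which gives only the trivial bound $\rho(J)\geq1$. A different witness is needed there.

\begin{qst}
Is there a uniform formula for $\rho(J)$ for the irreducible groups of rank three that are not tight?
\end{qst}

Theorem \ref{thm:harbourne} gives the least $m$ with $J^{(m)}\subseteq J^r$ when $3\leq r<n$. For larger $r$, a first step would be to know exactly which powers of $F$ lie in $J^r$.

\begin{qst}
What is $\lambda_G(p)$ for an irreducible group $G$ of rank at least three and $p\geq2$?
\end{qst}

Beyond reflection arrangements, the containment $J^{(3)}\subseteq J^2$ can fail even for inductively free arrangements \cite{Ja}. Our proof for $r\geq3$ depends on Theorem \ref{thm:HB}, so it does not address the following.

\begin{qst}
Does $J^{(2r-1)}\subseteq J^r$ hold for all $r\geq3$ when $J$ defines the reduced singular locus of an arbitrary complex hyperplane arrangement?
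\end{qst}

\end{document}
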